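\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=25mm]{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mK}{\mathcal{K}}

\title{Countable ultrahomogeneous graphs on arbitrary color classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine all countable ultrahomogeneous vertex-colored graphs, with no restriction on the number of colors or on the graphs induced by the color classes. This solves Cherlin's problem on ultrahomogeneous $n$-graphs in the case of uncolored edges. Our proof rests on two facts: algebraic dependencies always involve a single vertex, and, for primitive color classes, a minimally omitted subgraph is no longer omitted after any change of the edges at one vertex. It follows that for every finite number of colors there are only countably many such graphs, each defined by finitely many omitted subgraphs.
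\end{abstract}

\section{Introduction}

A relational structure is \emph{ultrahomogeneous} if its automorphisms induce all isomorphisms between its finite substructures. The countable ultrahomogeneous structures have been listed in a number of classes, among them partial orders~\cite{SCH}, tournaments~\cite{LAC} and directed graphs~\cite{CHE}. We refer to~\cite{MAC} for an overview.

For graphs, the list is due to Gardiner~\cite{GAR} and Gol'fand and Klin~\cite{GK} in the finite case, and to Lachlan and Woodrow~\cite{LW} in the infinite case. Cherlin~\cite{CHE} proposed $n$-graphs as a next step. Here the vertices are distributed over $n$ color classes which isomorphisms have to preserve. The widest form of his question also allows colors on the edges between different classes. This paper treats ordinary graphs, in which only the vertices are colored.

Previous answers restrict the color classes. Heinrich, Schneider and Schweitzer~\cite{HSS} settled the finite case. Jenkinson, Truss and Seidel~\cite{JTS} classified the graphs whose color classes are independent sets, and Lockett and Truss~\cite{LT} added edge colors in that setting. The other results concern two color classes. Rose~\cite{ROS} dealt with a union of cliques paired with a Rado or Henson graph, with two Rado graphs, and with two triangle-free Henson graphs. Brenner and Heinrich~\cite{BH} solved the case of two unions of cliques and suggested studying the version with $n$ colors.

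We remove all of these restrictions. The answer is phrased in terms of \emph{schemes}, defined in Section~\ref{sec:schemes}. A scheme $\Sigma$ records the shape of each color class, the way in which any two classes are linked, and a list of forbidden patterns that obeys one explicit rule. It determines a graph $G(\Sigma)$. We also need four \emph{exceptional} graphs: the monochromatic graphs $K_1$, $C_5$ and $K_3\square K_3$, and the 2-colored Wagner graph $W$ found in~\cite{HSS}. The latter has vertex set $\mathbb{Z}_8$, colored by parity, with $i$ adjacent to $i\pm1$ and $i+4$.

\begin{theoremintro}\label{theo:a}
A countable vertex-colored graph is ultrahomogeneous if and only if, up to complementing inside color classes and between pairs of color classes, it is a color-disjoint union of exceptional graphs and a graph $G(\Sigma)$ for a (possibly empty) scheme $\Sigma$.
\end{theoremintro}

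The following consequences can be stated without reference to schemes.

\begin{theoremintro}\label{theo:b}
\begin{enumerate}[(i)]
\item For every $n\in\mathbb{N}$, there are only countably many countable ultrahomogeneous $n$-colored graphs. Each of them has only finitely many minimally omitted subgraphs.
\item Let $G$ be a countable ultrahomogeneous graph with two color classes, each of which is a Rado graph, a Henson graph or the complement of one. Up to complementations, $G$ is the disjoint union of its color classes or the Fra\"iss\'e limit of the finite 2-colored graphs omitting a fixed finite set of colored cliques.
\end{enumerate}
\end{theoremintro}

The only classification used in the proofs is the monochromatic one, but several ideas come from the work above. Omission quartets were introduced in~\cite{JTS}, and Theorem~\ref{theo:primitive} extends the description of minimally omitted subgraphs given there. Links with a switch node and twisted links are modeled on the 2-colored graphs of~\cite{BH}, and the parity condition also occurs in the semigeneric directed graph~\cite{CHE}. Refining the colors by fixing vertices is a standard device, used for instance in~\cite{LAC,CHE}.

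Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:schemes} constructs the graphs $G(\Sigma)$. We examine pairs of color classes in Section~\ref{sec:pairs} and the effect of fixing finitely many vertices in Section~\ref{sec:acl}. Section~\ref{sec:primitive} deals with primitive color classes. In Section~\ref{sec:classification}, we reduce the general case to this one and prove Theorems~\ref{theo:a} and~\ref{theo:b}. Section~\ref{sec:conclusion} comments on edge colors.

\section{Preliminaries}\label{sec:prelim}

Graphs are simple, vertex-colored and countable (possibly finite). Subgraphs are induced, and isomorphisms preserve colors. We identify a color with its color class, or \emph{class} for short. For distinct vertices $u,v$, let $[u,v]\in\mathbb{F}_2$ be $1$ if they are adjacent and $0$ otherwise. To \emph{flip} $uv$ is to change this value. A third vertex $z$ \emph{distinguishes} $u$ and $v$ if $[z,u]\neq[z,v]$. Two vertices of the same color that no vertex distinguishes are \emph{twins}. Two classes are \emph{homogeneously connected} if all or none of the edges between them are present.

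Complementing inside a class or between two classes changes neither the automorphisms nor the partial isomorphisms. A \emph{color-disjoint union} is a disjoint union of graphs without common colors. It is ultrahomogeneous precisely if all its parts are.

\begin{theorem}[\cite{GAR,GK,LW}]\label{theo:lw}
Up to complementation, a countable monochromatic ultrahomogeneous graph is one of the following:
\begin{enumerate}[(i)]
\item $K_1$, $C_5$ or $K_3\square K_3$;
\item a disjoint union $mK_k$ of $m$ cliques of size $k$, where $2\le m\le\aleph_0$ and $1\le k\le\aleph_0$;
\item the Rado graph or the $K_n$-free Henson graph $H_n$ for some $n\ge3$.
\end{enumerate}
\end{theorem}

We call these graphs and their complements \emph{sporadic}, \emph{plain} and \emph{rich}, respectively. The \emph{blocks} of a plain class $S$ are the $m$ sets of size $k_S=k$ in~(ii). Unless stated otherwise, we complement $S$ so that they are cliques. The blocks of a rich class are its singletons. We write $\overline S$ for the set of blocks of $S$. Distinct vertices in one block are \emph{mates}. A class is \emph{imprimitive} if it contains mates.

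We use the following standard properties of the Rado and Henson graphs (see~\cite{HEN71}). These graphs and their complements are connected, even after deleting a vertex. They are not unions of finitely many cliques and independent sets. The non-neighbors of a vertex induce a copy of the whole graph. The neighbors induce a rich graph, except in $H_3$, where they form an infinite independent set.

\subparagraph{Types.}
Let $G$ be ultrahomogeneous and let $A$ be a finite set of vertices. The \emph{type} $\tp(v/A)$ of $v\notin A$ is the set of vertices outside $A$ that have the same color and the same neighbors in $A$ as $v$. The types are the orbits of the pointwise stabilizer $\Aut(G)_A$ outside $A$. Coloring $G-A$ by types yields an ultrahomogeneous graph $G_A$. Objects in the same orbit of $\Aut(G)_A$ are \emph{conjugate over $A$}, and an object with finitely many conjugates is \emph{algebraic over $A$}.

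For distinct classes $S$ and $T$, the group $\Aut(G)$ has at most three orbits on $S\times S$ and at most two on $S\times T$. In particular, an invariant equivalence relation on $S$ is equality, the partition into blocks, or the universal relation. We also need Neumann's lemma (see~\cite{HOD}): if a group acts with infinite orbits only, then every finite set is disjoint from one of its images.

\subparagraph{Omitted subgraphs.}
A finite graph is \emph{realized} in $G$ if it embeds into $G$, and \emph{omitted} otherwise. It is \emph{minimally omitted} if it is omitted and all its proper subgraphs are realized. The realized graphs form the \emph{age} of $G$. By Fra\"iss\'e's theorem (see~\cite{HOD}), a countable ultrahomogeneous graph is determined by its age, and the ages that occur are the hereditary isomorphism-closed classes with the amalgamation property. The graph is called the \emph{Fra\"iss\'e limit} of its age. It suffices to amalgamate two one-vertex extensions $X+u$ and $X+v$ of a possibly empty graph $X$, that is, to choose $[u,v]$ or to identify $u$ with $v$.

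\section{Schemes and their Fra\"iss\'e limits}\label{sec:schemes}

In this section, we define the graphs $G(\Sigma)$. We begin with the data concerning one or two colors.

\begin{definition}
A \emph{frame} consists of the following.
\begin{enumerate}[(F1)]
\item A countable set of colors, partitioned into \emph{rich} and \emph{plain bundles}. A rich bundle consists of a single color. A plain bundle has a \emph{width} $2\le m\le\aleph_0$, and each of its colors $S$ has a \emph{block size} $1\le k_S\le\aleph_0$.

These data determine the \emph{nodes}. Every rich bundle and every plain bundle of infinite width has a \emph{base node}, which \emph{covers} all colors of the bundle. A color $S$ with $k_S=\aleph_0$ has a \emph{fiber node}. A color $S$ with $k_S=2$ that is alone in a bundle of infinite width has a \emph{switch node}. These two kinds of nodes cover only $S$.

\item A set of \emph{links}, which are pairs of nodes from different bundles. A link covers two colors if its two ends do. Every pair of colors is covered by at most one link.

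\item A set of \emph{twisted} pairs of plain bundles. In a twisted pair, both widths and all block sizes are infinite, and every fiber node of one bundle is linked to every fiber node of the other.
\end{enumerate}
A link is \emph{free} if neither end is a switch node and its two bundles are not twisted.
\end{definition}

A \emph{pattern} is a finite graph with at least three vertices, colored by nodes, such that any two distinct nodes occurring in it form a free link, only nodes of rich bundles occur more than once, and vertices with the same node are adjacent twins. An \emph{instance} of a pattern is obtained by replacing each node with a color that it covers.

Two graphs with at least three vertices each \emph{conflict} if there are two distinct colors such that one graph has an edge and the other has a non-edge between vertices of these colors. Let $u,v,y,z$ have four distinct colors. An \emph{omission quartet}~\cite{JTS} consists of four graphs on the vertex sets
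\[ \{u,v,y\},\quad \{u,v,z\},\quad \{u,y,z\},\quad \{v,y,z\} \]
such that the first two differ on $uv$, the last two differ on $yz$, and the graphs agree on all other common pairs.

\begin{definition}
A \emph{scheme} $\Sigma$ is a frame together with a set $\mF$ of patterns, none of which embeds into another, such that any two conflicting members of $\mF$ belong to an omission quartet contained in $\mF$.
\end{definition}

Let $\mK(\Sigma)$ be the class of finite graphs on the colors of $\Sigma$ with the following properties.
\begin{enumerate}[(K1)]
\item A plain bundle of width $m$ induces a disjoint union of at most $m$ cliques, each with at most $k_S$ vertices of color $S$. Again, we call these cliques blocks and their vertices mates.
\item Let $u$ and $v$ lie in different bundles. If no link covers their colors, then $[u,v]=0$. If there is such a link and $u'$ is a mate of $u$, then $[u',v]=[u,v]$ if the end at $u$ is a base node, and $[u',v]\ne[u,v]$ if it is a switch node.
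\item If $u,u'$ are mates, $v,v'$ are mates, and their bundles are twisted, then
\[ [u,v]+[u,v']+[u',v]+[u',v']=0. \]
\item No subgraph is an instance of a member of $\mF$.
\end{enumerate}

\begin{theorem}\label{theo:existence}
For every scheme $\Sigma$, the class $\mK(\Sigma)$ has the amalgamation property.
\end{theorem}

\begin{proof}
Let $X+u$ and $X+v$ lie in $\mK(\Sigma)$. If $u$ and $v$ belong to the same rich bundle, put $[u,v]=0$. Then no instance of a pattern contains both.

Suppose that they belong to the same plain bundle, of width $m$. Again, (K4) cannot fail. Join $u$ and $v$ precisely if they have a common mate in $X$, or if $m$ is finite, $X$ has $m-1$ blocks in this bundle, and neither vertex has a mate in $X$. If we join them, then (K2) and (K3) impose new conditions only for infinite $m$, and these follow by comparing $u$ and $v$ with a common mate, unless a block becomes too large. In that case, $u$ and $v$ have the same color $S$ and $k_S$ is finite. Then $S$ has no fiber node, so $u$ and $v$ have the same neighbors in $X$ by (K2), and we identify them.

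Now let the bundles be different. If no link covers the two colors, put $[u,v]=0$. Otherwise, there are three cases.

First, suppose that the end at $u$ is a base or switch node and that $u$ has a mate $u_0\in X$, or vice versa. Define $[u,v]$ from $[u_0,v]$ by (K2). This does not depend on $u_0$. If (K2) also prescribes a value through a mate $v_0$ of $v$, the two values agree, since both are obtained from $[u_0,v_0]$ by the same two rules. An instance of a pattern that contains $u$ and $v$ uses the base node at $u$ and does not contain $u_0$. Replacing $u$ by $u_0$ then gives an instance in $X+v$. So (K4) holds.

Second, suppose that the bundles are twisted and that $u,v$ have mates $u_0,v_0\in X$. The equation $[x,y]=[x,v_0]+[u_0,y]+[u_0,v_0]$ holds for all pairs $(x,y)\neq(u,v)$ from the two blocks. Using it to define $[u,v]$ ensures (K3). As the link is not free, (K4) holds.

In the remaining case, only (K4) restricts $[u,v]$. If both values fail, we obtain instances of two conflicting members of $\mF$. These belong to a quartet in $\mF$, so the instances have vertex sets $\{u,v,y\}$ and $\{u,v,z\}$ with $y\ne z$. Depending on $[y,z]$, one of $\{u,y,z\}$ and $\{v,y,z\}$ is an instance of a member of $\mF$, a contradiction.
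\end{proof}

We define $G(\Sigma)$ as the Fra\"iss\'e limit of $\mK(\Sigma)$.

\begin{example}
Take two plain bundles with one color each, one link, and $\mF=\emptyset$. Give a color block size~$1$ if the link ends at its base node. We recover the graphs of~\cite{BH}, in the notation used there:
\begin{center}
\begin{tabular}{ll@{\qquad}ll}
switch--base & $F_{2,1}$ & switch--switch & $F_{2,2}$\\
fiber--base & $F_{\aleph_0,1}$, $F^k_{\aleph_0,1}$ & fiber--switch & $F_{\aleph_0,2}$, $F^k_{\aleph_0,2}$\\
fiber--fiber, free & $G_{r,b}$ & fiber--fiber, twisted & $F_{\aleph_0,\aleph_0}$
\end{tabular}
\end{center}
\end{example}

\begin{example}
Take four nodes $1,2,3,4$, any two of which form a free link. The induced paths with colors $i,j,\ell$, for $i<j<\ell$, form an omission quartet. Omitting them makes adjacency transitive along increasing nodes.
\end{example}

\section{Pairs of color classes}\label{sec:pairs}

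From now on, $G$ is an ultrahomogeneous graph. In this section, $S$ and $T$ are distinct classes of $G$, and we study how a vertex of $T$ can partition $S$.

\begin{lemma}\label{lemma:sporadic}
A sporadic class is homogeneously connected to every other class.
\end{lemma}

\begin{proof}
Otherwise, it is partitioned into two types, each of which is an ultrahomogeneous graph. This is impossible for $K_1$, and also for $C_5$, which has no regular subgraph on three or four vertices. The graph $K_3\square K_3$ is self-complementary and $K_4$-free. By Theorem~\ref{theo:lw}, it would contain $C_5$, $2K_3$ or $3K_2$. Being the line graph of $K_{3,3}$, it contains none of them.
\end{proof}

We call $t\in T$ \emph{fine} on $S$ if it distinguishes two mates in $S$, and \emph{coarse} on $S$ otherwise. This depends only on $T$. If $T$ is fine on $S$, then all pairs in $T\times\overline S$ are conjugate, because a block split by $t$ represents both orbits on $T\times S$.

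\begin{lemma}\label{lemma:fine}
If $T$ is fine on $S$ and $k_S\ne2$, then every $t\in T$ has infinitely many neighbors and infinitely many non-neighbors in every block of $S$.
\end{lemma}

\begin{proof}
Otherwise, after complementing, every vertex of $T$ has exactly $j$ neighbors in every block, where $j$ is finite and $1\le j\le k_S/2$. Since $k_S\ge3$, there are at least two non-neighbors in each block. Take distinct blocks $c,c'$. Choose an automorphism that fixes the neighbors of $t$ in $c\cup c'$, except for one in $c$, which it maps to a non-neighbor in $c$. Let $t'$ be the image of $t$. Both blocks contain a common non-neighbor of $t$ and $t'$, so they are conjugate over $\{t,t'\}$. But $t$ and $t'$ are distinguished in $c$ and not in $c'$.
\end{proof}

Two plain classes $S,T$ are \emph{matched} if there is an invariant bijection $\overline T\to\overline S$.

\begin{lemma}\label{lemma:matched}
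Let $T$ be coarse on $S$ and not homogeneously connected to it. If $t\in T$ is adjacent to only finitely many blocks of $S$, or to all but finitely many, then $S$ and $T$ are plain and matched.
\end{lemma}

\begin{proof}
We may assume that $t$ is adjacent to exactly $j$ blocks, where $j$ is finite and $1\le j\le|\overline S|/2$. Let $Y$ be their union. As $S\setminus Y$ is a type over $t$, all its vertices have equally many neighbors in $Y$. In a Rado or Henson graph, both $0$ and $1$ occur as this number. So $S$ is plain.

Every $j$-subset of $\overline S$ is the neighborhood of a vertex of $T$. The intersection sizes $0,\dots,j$ give different orbits on $T\times T$, so $j\le2$. If $j=2$, the intersection size determines the orbit. Then the triples with neighborhoods $12,13,23$ and $12,13,14$ are isomorphic but not conjugate. Hence $j=1$, and we obtain an invariant surjection $T\to\overline S$. If it is injective, then $\Aut(G)$ is 2-transitive on $T$, so $T$ is plain with $k_T=1$. Otherwise, $T$ is imprimitive and the preimages are its blocks.
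\end{proof}

Being matched is an equivalence relation. Its equivalence classes are the \emph{plain bundles} of $G$, and each rich class forms a bundle by itself. In a plain bundle, we identify all sets $\overline S$ with one of them, and we call a union of corresponding blocks a \emph{block of the bundle}. For matched $S$ and $T$, one orbit on $S\times T$ consists of the pairs in a common block. After complementing, the bundle is thus a disjoint union of cliques, namely its blocks. We extend the term \emph{mates} to these blocks. The number of blocks is the \emph{width}.

\begin{corollary}\label{cor:one}
If $\overline S$ is infinite and $e\in\overline S$ is algebraic over a vertex $t$, then $t$ lies in the bundle of $S$, and in the block of that bundle containing $e$.
\end{corollary}

\begin{proof}
This is clear if $t$ lies in the bundle of $S$. Otherwise, $t$ is coarse on $S$, because not all blocks are conjugate over $t$. Now Lemma~\ref{lemma:matched} gives a contradiction.
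\end{proof}

\begin{lemma}\label{lemma:switch}
Let $T$ be fine on $S$ and $k_S=2$. Then $S$ is alone in its bundle. If $\overline S$ is finite, then up to complementations $S\cup T$ induces $W$, and $S$ and $T$ are homogeneously connected to all other classes.
\end{lemma}

\begin{proof}
Suppose that $S'\ne S$ is matched with $S$, and let $t\in T$. All blocks are conjugate over $t$, so there are $u',v'\in S'$ in different blocks with $[t,u']=[t,v']$. Let $u,v\in S$ be mates of $u',v'$, respectively. Let $t'$ be the image of $t$ under an automorphism that fixes $u,u',v'$ and moves $v$ to its mate in $S$. Then $u'$ and $v'$ are conjugate over $\{t,t'\}$. However, the vertices of $S$ in the block of $v'$ distinguish $t$ and $t'$, and those in the block of $u'$ do not. This is a contradiction.

Let $m=|\overline S|$ be finite. All $2^m$ transversals of the blocks are neighborhoods of vertices of $T$. Two of them can differ in $0,1,\dots,m$ blocks. Hence $m=2$, and these numbers determine the orbits on $T\times T$. So $T$ corresponds bijectively to the four transversals, which yields $W$. A third class $U$ is not fine on $S$, as there would be three orbits on $T\times U$. It is not matched with $S$ either, so it is homogeneously connected to $S$ by Lemma~\ref{lemma:matched}. The same holds for $T$ by symmetry.
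\end{proof}

\begin{lemma}\label{lemma:rich}
Let $S$ be rich. Every type $P\subseteq S$ over a single vertex is infinite, and it is rich, complete or edgeless.
\end{lemma}

\begin{proof}
For a vertex of $S$, see Section~\ref{sec:prelim}. For a vertex of $T$, the type $P$ is infinite by Lemma~\ref{lemma:matched}. Suppose that it is imprimitive. After complementing, the neighborhoods in $S$ of the vertices of $T$ are copies of $P=mK_k$ with $m,k\ge2$. In particular, they contain no induced path on three vertices.

We claim that there are $t,t'\in T$ and distinct $y,z,z_1,z_2\in S$ such that
\begin{itemize}
\item $t$ is adjacent to $y,z$ but not to $z_1,z_2$, and $t'$ is adjacent to $y,z_1,z_2$;
\item $y$ is adjacent to $z,z_1$ but not to $z_2$, and $[z,z_1]=[z,z_2]$.
\end{itemize}
If $S\not\cong H_3$, then $S$ has a subgraph on $y,z,z_1,z_2,x$ with edges $yz$, $yz_1$, $zz_1$, $zz_2$, $xz_1$, $xz_2$, since this graph has no $K_4$ and no independent triple. The sets $\{y,z,x\}$ and $\{y,z_1,z_2\}$ embed into $P$, so they have common neighbors $t$ and $t'$ in $T$, respectively. The paths $yz_1x$ and $yzz_2$ show that $t$ is not adjacent to $z_1$ or $z_2$. If $S\cong H_3$, then $P=\aleph_0K_2$. We use a subgraph on $y,z,z_1,z_2,x,x'$ with edges $yz$, $yz_1$, $xz_2$, $x'z_2$, the sets $\{y,z,x,x'\}$ and $\{y,z_1,z_2\}$, and the paths $zyz_1$ and $xz_2x'$. This proves the claim.

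Some automorphism fixes $t,t',z$ and maps $z_1$ to $z_2$. The image $y'$ of $y$ is adjacent to $t,t',z,z_2$. In the neighborhood of $t$, both $y$ and $y'$ are adjacent to $z$, so they are equal or adjacent. In the neighborhood of $t'$, it follows that $y$ is adjacent to $z_2$, a contradiction.
\end{proof}

\begin{lemma}\label{lemma:difference}
Let $\overline S$ be infinite and let $T$ lie outside the bundle of $S$. For $t,t'\in T$, the set $D$ of blocks of $S$ that contain a vertex distinguishing $t$ and $t'$ is empty or infinite.
\end{lemma}

\begin{proof}
Otherwise, as there are at most three orbits on $T\times T$, we can choose $t,t'$ such that $D$ is finite, non-empty and as large as possible. By Corollary~\ref{cor:one} and Neumann's lemma, some $g\in\Aut(G)_t$ satisfies $D\cap gD=\emptyset$. The pair $t',gt'$ yields the larger set $D\cup gD$.
\end{proof}

\section{Blocks over finite sets}\label{sec:acl}

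We show that a finite set of vertices can single out blocks, or tell them apart, only in the ways foreseen by a frame.

\subsection{Algebraicity}

\begin{theorem}\label{theo:acl}
If a vertex or a block $e$ of a class $S$ is algebraic over a finite set $A\neq\emptyset$, then it is algebraic over a single vertex of $A$.
\end{theorem}

\begin{proof}
Take a counterexample with $A$ minimal. Choose distinct $a,t\in A$ and put $Z=A\setminus\{a,t\}$. If $e$ is a block of a plain class and $s\in e$, then $\tp(s/Z)$ meets infinitely many blocks, so its intersection with $e$ is a block of $G_Z$. Passing to $G_Z$, we may therefore assume in all cases that $A=\{a,t\}$.

Suppose that $e$ is a vertex in an infinite block $c$. By Lemma~\ref{lemma:fine}, the set $c\cap\tp(e/x)$ is infinite for every vertex $x\ne e$. If $a$ is fine on $S$, then $\tp(e/a)$ is a class of $G_a$ with infinite blocks, and we apply this fact in $G_a$. Otherwise, $a$ distinguishes no two vertices of $c$. In both cases $\tp(e/A)$ is infinite, a contradiction. A vertex in a finite block may be replaced by that block. So we assume that $e$ is a block. Then $\overline S$ is infinite and $a,t\notin e$.

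Fix $s\in e$ and put $P=\tp(s/a)$, $P'=\tp(s/t)$ and $Q=\tp(t/a)$. Both $P$ and $P'$ meet infinitely many blocks of $S$, and their own blocks are the non-empty intersections with those of $S$. For rich $S$, this uses Lemma~\ref{lemma:rich}. By Corollary~\ref{cor:one} for $G_a$, the classes $P$ and $Q$ are distinct, plain and matched, and the block of $t$ corresponds to $P\cap e$. Hence
\[ P\cap P'=P\cap e. \]
By symmetry, $P'$ is plain as well.

Suppose that $S$ is rich, without loss of generality a Rado or Henson graph. Then each of $P,P'$ is complete or edgeless, and $\Aut(G)_A$ fixes $s$. The set $S\setminus(P\cup P'\cup A)$ is empty or a type over $A$, so $s$ is adjacent to all or none of it. Thus $P\cup P'\cup A$ contains all neighbors or all non-neighbors of $s$ in $S$. This is only possible for the neighbors in $H_3$. But then $P$ and $P'$ are edgeless and contain $s$, so $s$ has at most two neighbors in $S$, a contradiction.

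Hence $S$ is plain. Neither $a$ nor $t$ lies in its bundle, since otherwise $P$ or $P'$ would contain all blocks but one. Let $T$ be the class of $t$. Choose $h\in\Aut(G)_a$ with $he\ne e$. As $P$ and $Q$ are matched, $s$ distinguishes $t$ and $ht$, and $t$ distinguishes $s$ and $hs$.

First assume that all vertices in the block of $Q$ containing $t$ have the same neighbors in $S$. Then the neighborhood of $t$ in $S$ is invariant under $\Aut(G)_{\{a,s\}}$. So for $z\in S\setminus e$, the value $[z,t]$ is a function of $[z,a]$. The same function gives $[z,ht]$ for $z\in S\setminus he$. Thus $t$ and $ht$ are distinguished in $S$ only within $e\cup he$, contradicting Lemma~\ref{lemma:difference}.

Otherwise, $Q$ is imprimitive. By Lemma~\ref{lemma:rich}, so is $T$, and the blocks of $Q$ are intersections with those of $T$. Moreover, $\overline T$ is infinite and $S$ is fine on $T$. The vertex $s$ splits every block of $T$ but no block of $Q$, so $Q$ contains no block of $T$. Hence $a\notin T$, and $a$ is fine on $T$. Let $d\in\overline T$ contain $t$ and let $d'\in\overline T$ be any other block. Since $s$ is adjacent to exactly one of $d\cap Q$ and $d'\cap Q$, these blocks are not conjugate over $\{a,s\}$. So $s$ distinguishes every vertex of $d\setminus Q$ from every vertex of $d'\setminus Q$. It follows that for $z\in T\setminus d$, the value $[z,s]$ is a function of $[z,a]$. As before, $s$ and $hs$ are distinguished in $T$ only within $d\cup hd$, contradicting Lemma~\ref{lemma:difference}.
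\end{proof}

\begin{corollary}\label{cor:large}
Let $A$ be finite and $s\in S\setminus A$.
\begin{enumerate}[(i)]
\item If $\overline S$ is infinite and $s$ has no mate in $A$, then $\tp(s/A)$ meets infinitely many blocks.
\item If $k_S$ is infinite, then $\tp(s/A)$ contains infinitely many mates of $s$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) follows from Theorem~\ref{theo:acl} and Corollary~\ref{cor:one}. If (ii) fails, then $s$ is algebraic over $A\cup\{s'\}$ for a mate $s'$, and hence over a single vertex other than $s$. This contradicts Lemma~\ref{lemma:fine}.
\end{proof}

\subsection{Profiles and twists}

Let $c$ be a block of a plain bundle, disjoint from a finite set $A$. The \emph{profile} of $c$ over $A$ is the set of types over $A$ that meet $c$. Two blocks meeting the same type are conjugate over $A$, so two profiles are equal or disjoint.

\begin{lemma}\label{lemma:parity}
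Suppose that $c$ and $c'$ have different profiles over $A$, but the same profile over every proper subset of $A$. Then for every class $S$ of the bundle, the vectors $([s,a])_{a\in A}$ with $s\in c\cap S$ are precisely the vectors of one parity in $\mathbb{F}_2^A$, and those with $s\in c'\cap S$ are precisely the vectors of the other parity.
\end{lemma}

\begin{proof}
The two sets of vectors are non-empty and disjoint, and they coincide after deleting any coordinate. Hence changing any one coordinate moves a vector from either set to the other.
\end{proof}

If $S$ has infinite blocks and $w$ is fine on $S$, let $\pi(w)$ be the partition of $S$ that splits every block into the neighbors and the non-neighbors of $w$.

\begin{lemma}\label{lemma:pi}
Let $w,w'$ be fine on a class $S$ with infinite blocks. Then $\pi(w)$ has infinitely many conjugates. If $\pi(w)$ is algebraic over $w'$, then $\pi(w)=\pi(w')$.
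\end{lemma}

\begin{proof}
Let $\pi(w)$ be algebraic over $w'$, and let $\rho$ be the common refinement of its conjugates over $w'$. It cuts each block into finitely many parts. Every part of $\pi(w')$ is infinite and therefore contains two $\rho$-equivalent vertices. All pairs of distinct vertices in this part are conjugate over $w'$, so the part lies within a part of $\rho$. Thus $\pi(w')$ refines $\pi(w)$, and they are equal. If $\pi(w)$ were algebraic over $\emptyset$, the same argument would show that it splits no block.
\end{proof}

Two classes $S,T$ are \emph{twisted} if they have infinite blocks, each is fine on the other, and the equation in (K3) holds for all mates $u,u'\in S$ and $v,v'\in T$. The equation says that mates in $T$ induce the same partition $\pi$ of $S$.

\begin{lemma}\label{lemma:twist}
Let $S$ and $T$ be twisted. Then their bundles have infinite width, and every class of one is twisted with every class of the other. After complementing between these classes, the bundles satisfy (K3).
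\end{lemma}

\begin{proof}
The widths are infinite by Lemma~\ref{lemma:pi}. Let $t,t'\in T$ be mates and put $f(x)=[x,t]+[x,t']$. This function is constant on each block of $S$. It takes both values on $S$, since a vertex of $S$ distinguishes some but not all pairs of mates in $T$, and all these pairs are conjugate. So the blocks of the bundle of $S$ have exactly two profiles over $\{t,t'\}$, while they are all conjugate over $t$ and over $t'$.

Let $S'$ be another class in this bundle. By Lemma~\ref{lemma:parity}, the class $T$ is fine on $S'$, and $f$ is constant on each block of $S'$, with different values for the two profiles. By Lemmas~\ref{lemma:fine} and~\ref{lemma:switch}, the blocks of $S'$ are infinite. Thus $S'$ and $T$ are twisted. Moreover, $\eta=f(s)+f(s')$ is the same for all mates $s\in S$, $s'\in S'$. By conjugacy, $\eta$ does not depend on $t,t'$. Summing over the three pairs among three mates in $T$ gives $3\eta=0$, so $\eta=0$.

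Repeating this argument on both sides shows that all pairs of classes from the two bundles are twisted, and that the sum in (K3) vanishes whenever $u,u'$ or $v,v'$ have the same color. In general, the sum therefore depends only on the four colors and the two blocks. All such pairs of blocks are conjugate, so it depends only on the colors. Choose a block in each bundle and a vertex of each color in it. Complement so that no edge joins the two chosen sets. Then all sums vanish.
\end{proof}

In this situation, we call the two bundles \emph{twisted}.

\begin{theorem}\label{theo:profile}
Let $\beta$ be a plain bundle such that no vertex is fine on a class of $\beta$ with block size~$2$. Let $S$ be a class of $\beta$, and let $c,c'$ be blocks of $\beta$ with different profiles over $A$. Then one of the following holds for all $s\in c\cap S$ and $s'\in c'\cap S$.
\begin{enumerate}[(i)]
\item Some $w\in A$ outside $\beta$ is coarse on $S$ and distinguishes $s$ and $s'$.
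\item There are mates $w,w'\in A$ in a bundle twisted with $\beta$ such that $[s,w]+[s,w']\ne[s',w]+[s',w']$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $A$ is minimal, so Lemma~\ref{lemma:parity} applies. If $|A|=1$, we obtain (i). Let $|A|\ge2$. Then every vertex of $A$ is fine on $S$, so $S$ has infinite blocks. All vectors occur in $(c\cup c')\cap S$. Hence every block has the profile of $c$ or of $c'$, and $\sum_{a\in A}[x,a]$ is constant on each block of $S$.

Fix $w\in A$, with class $T$. By the last sentence, $\Aut(G)_{A\setminus\{w\}}$ fixes $\pi(w)$, and hence also $e=\{x\in T:\pi(x)=\pi(w)\}$. By Lemma~\ref{lemma:pi}, the set $e$ is one of infinitely many classes of an invariant equivalence relation, so it is $\{w\}$ or a block. By Theorem~\ref{theo:acl}, it is algebraic over some $w'\in A\setminus\{w\}$, and Lemma~\ref{lemma:pi} yields $\pi(w)=\pi(w')$. Thus $[x,w]+[x,w']$ is constant on $c\cap S$, which forces $A=\{w,w'\}$.

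All four vectors occur in $S$, so the neighborhood of $w$ in $S$ is not invariant under $\Aut(G)_{w'}$, whereas $e$ is. Hence $e$ is a block whose vertices have different neighborhoods in $S$, that is, $S$ is fine on $T$. By Corollary~\ref{cor:one}, the vertex $w'$ is a mate of $w$. If $k_T=2$, then $w'\in T$ by Lemma~\ref{lemma:switch}, and $w,w'$ have complementary neighborhoods in $S$, a contradiction. So $T$ has infinite blocks and is twisted with $S$. This gives (ii).
\end{proof}

\section{Graphs with primitive color classes}\label{sec:primitive}

We call $G$ \emph{primitive} if every class is infinite and rich, complete or edgeless, and no two classes are matched. Throughout this section, $G$ is primitive. By Corollary~\ref{cor:large}, all types over finite sets are infinite. Hence realized graphs can be amalgamated without identifying vertices, and we always do so. Together with Lemma~\ref{lemma:rich} and induction, this also shows that every $G_A$ is primitive.

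A class cannot contain both a complete type $\tp(x/A)$ and an edgeless type $\tp(x'/A')$. Indeed, we could assume $x=x'$, and then the infinite set $\tp(x/A\cup A')$ would lie in both. After complementing some classes, $G$ is therefore \emph{normalized}, meaning that no type is complete. This property passes to $G_A$, and we assume it from now on. Our goal is the following result.

\begin{theorem}\label{theo:primitive}
Let $G$ be primitive and normalized, and let $H$ be minimally omitted in $G$.
\begin{enumerate}[(i)]
\item Flipping a non-empty set of pairs at a single vertex of $H$ yields a realized graph.
\item Any two vertices of $H$ with the same color are adjacent twins.
\item If $H$ conflicts with a minimally omitted graph $H'$, then both belong to an omission quartet of minimally omitted graphs.
\end{enumerate}
\end{theorem}

Within this section, (i), (ii) and (iii) refer to the parts of this theorem.

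\subsection{Flips and twins}

\begin{lemma}\label{lemma:near}
Let $y,y'$ be non-adjacent vertices of the same color in a finite graph $X$, distinguished by at most one vertex. If $X-y$ and $X-y'$ are realized, then so is $X$.
\end{lemma}

\begin{proof}
Embed $X-\{y,y'\}$ into $G$, with image $A$. If $y$ and $y'$ are twins, their common type over $A$ contains a non-edge. If $w$ distinguishes them, let $P$ be their common type over $A\setminus\{w\}$. Their types over $A$ partition $P\setminus\{w\}$ into two non-empty sets. As $P$ is rich or edgeless, there is a non-edge between these sets.
\end{proof}

For a vertex $x$ of $X$ and a set $D$ of other vertices, let $X^{x,D}$ arise from $X$ by flipping $xy$ for all $y\in D$.

\begin{lemma}\label{lemma:doubling}
Let $w\in D$. Suppose that $X-x$ is realized and that $X^{x,E}-w$ is realized for all $E\subseteq D\setminus\{w\}$. Then $X$ or $X^{x,D}$ is realized.
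\end{lemma}

\begin{proof}
For each $y\in D\setminus\{w\}$ in turn, add a non-adjacent twin $y'$ of $y$ to $X$ and then flip $xy'$. Call the result $X^+$. Only $x$ distinguishes $y$ and $y'$. By repeated use of Lemma~\ref{lemma:near}, a subgraph of $X^+$ is realized if all its subgraphs with at most one vertex from each pair $\{y,y'\}$ are. Thus $X^+-x$ and $X^+-w$ are realized, and we amalgamate them. If $[x,w]$ is as in $X$, the amalgam contains $X$. Otherwise, it contains $X^{x,D}$, with each $y'$ in place of $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:primitive}(i)]
Suppose that $D$ is a minimal non-empty set for which $H^{x,D}$ is omitted. Then Lemma~\ref{lemma:doubling} applies to $X=H$ and any $w\in D$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:primitive}(ii)]
Let $u,v\in V(H)$ have the same color, let $\varepsilon=[u,v]$, and let $D$ be the set of vertices distinguishing them. Suppose that there is a vertex $w\in D$. Construct $X$ from $H$ by flipping $uv$ and adding a vertex $x$ of the same color, which has $[x,u]=[x,v]=\varepsilon$ and agrees with $u$ on all other vertices. Then $X-u\cong H\cong X^{x,D}-v$, and $X-x$ is realized by~(i). By Lemma~\ref{lemma:doubling}, the graph $Y=X^{x,E}-w$ is omitted for some $E\subseteq D\setminus\{w\}$. The graphs
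\[ Y-x,\qquad Y-u\cong H^{u,E}-w,\qquad Y-v\cong H^{v,D\setminus E}-w \]
are realized, by (i) and the minimality of $H$. So $Y$ has a minimally omitted subgraph $Y_0$ containing $x$, $u$ and $v$.

Now suppose that some minimally omitted graph has a non-adjacent pair of the same color. Choose $H,u,v$ of this kind with $|D|$ minimal. Lemma~\ref{lemma:near} gives $|D|\ge2$. In $Y$, the non-adjacent pair $x,u$ is distinguished by $E\cup\{v\}$, and the non-adjacent pair $x,v$ by $(D\setminus(E\cup\{w\}))\cup\{u\}$. The sizes of these sets add up to $|D|+1<2|D|$, so $Y_0$ contradicts our choice.

Hence $\varepsilon=1$ in all cases. If $D\ne\emptyset$, then $u$ and $v$ are non-adjacent in $Y_0$, which we have just excluded.
\end{proof}

\subsection{Conflicts}

Let $H$ and $H'$ be conflicting minimally omitted graphs. We name their vertices so that they share exactly two vertices $u,v$, which have different colors and are adjacent in just one of the graphs. We denote small graphs by listing their vertices. Pairs other than $uv$ have the value given by $H$ or $H'$ unless we specify otherwise.

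\begin{lemma}\label{lemma:33}
If $H=uvy$ and $H'=uvz$, then (iii) holds.
\end{lemma}

\begin{proof}
Let $U_\theta=uyz$ and $V_\theta=vyz$, both with $[y,z]=\theta$. They are not both realized, since an amalgam would contain $H$ or $H'$. Amalgamating over $u$ and over $v$ shows that some $U_\theta$ and some $V_{\theta'}$ are realized. So for some $\theta$, precisely $U_\theta$ and $V_{\theta+1}$ are omitted, and they are minimally omitted.

It remains to check that the four colors are distinct. By (ii), the colors of $y$ and $z$ differ. Suppose that $y$ has the color of $u$. By (ii), we have $[y,v]=[u,v]$ in $H$ and $\theta=[u,z]$. Then $V_{\theta+1}$ arises from $H'$ by flipping both pairs at $u$, contradicting~(i). The other cases are symmetric.
\end{proof}

\begin{lemma}\label{lemma:43}
It is impossible that $H=uvxy$ and $H'=uvz$.
\end{lemma}

\begin{proof}
For $\sigma\in\mathbb{F}_2^2$, let $U_\sigma=uxyz$ and $V_\sigma=vxyz$, both with $([x,z],[y,z])=\sigma$. As before, they are not both realized. By (i), flipping $uv$ in $H'$ gives a realized graph. Amalgamating it with $H-y$ yields a value $\alpha$ of $[x,z]$ for which $uxz$ and $vxz$ are realized. Likewise, $uyz$ and $vyz$ are realized for a value $\beta$ of $[y,z]$.

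By amalgamation over $uy$ and over $vy$, some $U_{(\gamma,\beta)}$ and some $V_{(\delta,\beta)}$ are realized, and $\gamma\ne\delta$. Exchanging $u$ and $v$ if necessary, we assume $\delta=\alpha$. Then $U_{(\alpha,\beta)}$ is minimally omitted. By (i), the three other graphs $U_\sigma$ are realized, so the three corresponding graphs $V_\sigma$ are omitted. By (i) again, none of these is minimally omitted. In $V_{(\alpha+1,\beta)}$, the subgraphs $vxy$, $vyz$ and $xyz$ are realized. Hence $L=vxz$ with $[x,z]=\alpha+1$ is omitted. Likewise, $M=vyz$ with $[y,z]=\beta+1$ is omitted.

Let $H_1$ be the realized graph obtained from $H$ by flipping $vy$. Let $J=uvyz$ agree with $H_1$ on $uvy$ and have $[y,z]=\beta$. An amalgam of $H_1$ and $J$ would contain $U_{(\alpha,\beta)}$ or $L$, so $J$ is omitted. Its subgraphs $uvy$, $uvz$ and $uyz$ are realized. Hence $J$ has a minimally omitted subgraph containing $v,y,z$. Flipping $yv$ and $yz$ in this subgraph produces a copy of $M$, contradicting~(i).
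\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:primitive}(iii)]
By Lemma~\ref{lemma:33}, it suffices to show that $|H|=|H'|=3$. Among all normalized primitive graphs $G$, take a counterexample with $|H|+|H'|$ minimal and $|H|\ge|H'|$. Fix $c\in V(H)\setminus\{u,v\}$. Flip $uv$ in $H'$, amalgamate the result with the subgraph $uvc$ of $H$, and flip $uv$ back. This gives an omitted graph $H^*=H'+c$ such that $H^*-u$ and $H^*-v$ are realized.

Regard $c$ as a vertex of $G$ and color all other vertices by their types over $c$. In $G_c$, the graph $H-c$ is minimally omitted, and $H^*-c$ has a minimally omitted subgraph $H''$ containing $u$ and $v$. We have $|H''|\ge3$, because $uvc$ is realized for both values of $[u,v]$. By minimality, $|H-c|=|H''|=3$. Thus $H=uvyc$, and $|H'|=4$ by Lemma~\ref{lemma:43}. Write $H''=uvz$ and let $K$ be the omitted subgraph $uvzc$ of $H^*$.

By Lemma~\ref{lemma:33} for $G_c$, there is $\theta$ such that $U=uyzc$ with $[y,z]=\theta$ and $V=vyzc$ with $[y,z]=\theta+1$ are omitted in $G$, while their proper subgraphs containing $c$ are realized. Amalgamating $H-c$ with the graph obtained from $H'$ by flipping $uv$ shows that $U-c$ or $V-c$ is realized. If only one of them were, we would obtain minimally omitted graphs on four and on three vertices that differ on $yz$. This contradicts (ii) or Lemma~\ref{lemma:43}. So both $U$ and $V$ are minimally omitted.

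Consider the vertices $u,v,y,z$ with $[y,z]=\theta$, and add two non-adjacent copies $c_1,c_2$ of $c$, with $c_1z$ and $c_2y$ flipped. The graphs $uyzc_i$ arise from $U$ by a single flip. The graph $vyzc_1$ arises from $V$ by two flips at $z$, and $vyzc_2$ by two flips at $y$. All four are realized by (i), so $uyzc_1c_2$ and $vyzc_1c_2$ are realized by (ii). Their amalgam contains $H$ on $uvyc_1$ or $K$ on $uvzc_2$, a contradiction.
\end{proof}

\section{Classification of ultrahomogeneous colored graphs}\label{sec:classification}

We now prove Theorems~\ref{theo:a} and~\ref{theo:b}. By Lemmas~\ref{lemma:sporadic} and~\ref{lemma:switch}, sporadic classes and pairs of classes forming $W$ split off as color-disjoint parts after complementation. We therefore assume that the ultrahomogeneous graph $G$ has no such classes.

\subsection{The frame}

The bundles of $G$, their widths and their block sizes provide (F1). Let $S$ and $T$ be classes in different bundles. If they are homogeneously connected, we complement so that no edge joins them. Otherwise, we introduce a link. Its end at $S$ is the base node of the bundle if $T$ is coarse on $S$, and the fiber or switch node of $S$ if $T$ is fine on $S$. The end at $T$ is defined in the same way. These nodes exist by Lemmas~\ref{lemma:fine}, \ref{lemma:matched} and~\ref{lemma:switch}.

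Suppose that the end at $S$ is a base node, and let $S'$ be matched with $S$. There are two orbits on $\overline S\times T$, and they lift to the two orbits on $S'\times T$. So $S'$ and $T$ are joined in the same way as $S$ and $T$, or in the complementary way, and they yield the same link. Hence a link is produced by every pair of colors that it covers. This gives (F2), and we can complement so that $G$ satisfies (K2). Lemma~\ref{lemma:twist} provides (F3) and (K3). These complementations concern different pairs of classes, so we may assume that $G$ satisfies (K1)--(K3).

\subsection{The patterns}

Call a graph \emph{essential} if it is minimally omitted in $G$ and satisfies (K1)--(K3). Call it \emph{thin} if it has at most one vertex in each plain bundle and no vertex in a finite class.

\begin{lemma}\label{lemma:thin}
Every essential graph $H$ is thin and has at least three vertices.
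\end{lemma}

\begin{proof}
Suppose that $H$ has a block $C$ with $|C|\ge2$ in a bundle $\beta$. If a link ends at a switch node of $\beta$, then $C=\{u,u'\}$. We embed $H-u'$ and add the mate of $u$. By (K2), this realizes $H$, a contradiction.

Otherwise, Theorem~\ref{theo:profile} applies to $\beta$. Embed $H-C$, with image $A$. For each $u\in C$, the type of $u$ over $A$ meets a block $c_u$ disjoint from $A$. Both $G$ and $H$ satisfy (K2) and (K3), so neither alternative of Theorem~\ref{theo:profile} holds for two of these blocks. Hence a single block $c$ meets all the required types. If $k_S$ is infinite, each of these types in $S$ has infinitely many vertices in $c$, by Corollary~\ref{cor:large}. If $k_S$ is finite, all $k_S$ vertices of $c\cap S$ have the same type. Thus $H$ is realized, again a contradiction. So $H$ contains no mates.

Suppose next that $u,v\in V(H)$ lie in the same plain bundle, and embed $H-\{u,v\}$, with image $A$. If the width is infinite, Corollary~\ref{cor:large} lets us realize the types of $u$ and $v$ in different blocks. If it is finite, at least two blocks are disjoint from $A$ by (K1), and they all have the same profile by Theorem~\ref{theo:profile}. In both cases, $H$ would be realized.

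A finite class is covered by no node, so a vertex of that color would be isolated in $H$ and could be added to any embedding of the rest. Finally, by the choice of the links, every thin graph on at most two vertices that satisfies (K2) is realized.
\end{proof}

\begin{lemma}\label{lemma:core}
There is a primitive ultrahomogeneous graph $G^\circ$ that realizes the same thin graphs as $G$, and in which any two colors from the same bundle of $G$ are homogeneously connected.
\end{lemma}

\begin{proof}
Consider the graphs realized in $G$ that avoid the finite classes, and in which a plain bundle induces an independent set if its width is infinite and a clique otherwise. We show that two such graphs $X+u$ and $X+v$ have an amalgam of the same kind with $u\neq v$. Embed both into $G$ over $X$. If the bundles of $u$ and $v$ differ, we are done. If their common bundle is rich or has infinite width, Corollary~\ref{cor:large}(i) lets us move $v$ out of the block of $u$. If the width is finite, we can put $u$ and $v$ into the same block. This is automatic if $X$ meets the bundle and follows from Theorem~\ref{theo:profile} otherwise. Corollary~\ref{cor:large}(ii) then lets us keep them distinct.

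Let $G^\circ$ be the Fra\"iss\'e limit. Its classes are rich, complete or edgeless. As no identifications are needed, all its types are infinite, so no two classes are matched.
\end{proof}

We normalize $G^\circ$, and whenever we complement a rich class we do the same in $G$. Complementing inside the other classes does not affect thin graphs. Hence Theorem~\ref{theo:primitive} applies to the essential graphs of $G$.

\begin{lemma}\label{lemma:pattern}
Every essential graph $H$ is an instance of a pattern.
\end{lemma}

\begin{proof}
By Theorem~\ref{theo:primitive}(ii), vertices of the same color are adjacent twins. By Theorem~\ref{theo:primitive}(i), every pair of vertices of $H$ is realized both as an edge and as a non-edge. So any two colors of $H$ are covered by a link. We have to show that these links are free, and that those at a vertex $u$, of color $S$, all end at the same node. Let $A$ be the set of vertices of $H$ whose colors are fine on $S$.

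Suppose that $k_S=2$ and $A\ne\emptyset$. Then $H^{u,A}$ is realized by Theorem~\ref{theo:primitive}(i). Replacing $u$ by its mate realizes $H$. So no link ends at a switch node.

For the remaining steps, we note a consequence of Theorem~\ref{theo:profile}:
\begin{quote}
$(*)$ If $S$ has infinite blocks and $B$ is a finite set of vertices that are fine on $S$, no two of which are mates, then every type in $S$ over $B$ meets every block of $S$.
\end{quote}
Suppose that both the base node and the fiber node occur at $u$. Then $A\ne\emptyset$, and $A\cup\{u\}$ induces a proper subgraph of $H$, which is realized. Embed $H^{u,A}$. By $(*)$, some mate of $u$ in $S$ has the type over $A$ that $H$ prescribes. It agrees with $u$ on the remaining vertices, so $H$ is realized. Hence only one node occurs at each vertex.

Finally, suppose that $u,v\in V(H)$ lie in twisted bundles, and let $\varepsilon=[u,v]$. By the previous step, only fiber nodes occur at $u$ and at $v$. Put $Z=V(H)\setminus\{u,v\}$ and pick $w\in Z$. Add a mate $u'$ of $u$, of the same color, that differs from $u$ on $Z$ exactly at $w$. Add a mate $v'$ of $v$, of the same color, that agrees with $v$ on $Z$. Set
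\[ [u,v']=[u',v']=\varepsilon+1,\qquad [u',v]=\varepsilon. \]
The graphs on $Z\cup\{u,v'\}$, $Z\cup\{u',v'\}$ and $Z\cup\{u',v\}$ arise from $H$ by flips at $u$, so they are realized. By $(*)$, so are those on $Z\cup\{u,u',v'\}$ and $Z\cup\{u',v,v'\}$. In an amalgam of these two, (K3) forces $[u,v]=\varepsilon$. This realizes $H$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:a}]
The listed graphs are ultrahomogeneous by Theorem~\ref{theo:existence} and, for the exceptional graphs, by~\cite{GAR,HSS}.

Conversely, let $G$ be as above, and let $\mF$ be the set of patterns that have an essential instance. Every block of a bundle contains all its colors. So by (K2), a vertex that represents a base node in a realized instance, or in a realized subgraph of an instance, can be replaced by a mate of any color covered by that node. Hence all instances of members of $\mF$ are minimally omitted. In particular, no member of $\mF$ embeds into another.

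Let two members of $\mF$ conflict, and choose instances that use the same colors for the two nodes concerned. By Theorem~\ref{theo:primitive}(iii), they belong to a quartet of graphs that are minimally omitted in $G^\circ$. By Theorem~\ref{theo:primitive}(i), no two of its four colors are homogeneously connected in $G^\circ$, so they lie in different bundles. The four graphs are therefore thin, and hence essential. By Lemma~\ref{lemma:pattern}, they are instances of members of $\mF$. Any two of the graphs share a pair of vertices, and the link covering this pair determines the nodes of both vertices. So the four patterns form an omission quartet.

Thus the frame and $\mF$ form a scheme $\Sigma$, and the age of $G$ is contained in $\mK(\Sigma)$. An omitted member of $\mK(\Sigma)$ would contain an essential graph, which contradicts Lemma~\ref{lemma:pattern} and (K4). So the age equals $\mK(\Sigma)$, and $G\cong G(\Sigma)$.
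\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:b}]
(i) There are countably many frames on at most $n$ colors, and each has finitely many nodes. A pattern is given by its set of nodes, the adjacencies between them, and a vector of multiplicities. By Dickson's lemma, $\mathbb{N}^r$ has no infinite antichain, so $\mF$ is finite. Hence there are countably many schemes. Each of (K1)--(K4) is expressed by finitely many omitted graphs. Forming a color-disjoint union with finitely many finite graphs adds only finitely many more.

(ii) The scheme has exactly two nodes. If they are not linked, $G$ is a disjoint union. Otherwise, (K1)--(K3) are void. As a quartet needs four nodes, no two patterns in $\mF$ conflict. After complementing between the two classes if necessary, all of them are cliques.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that every countable ultrahomogeneous vertex-colored graph is described by a scheme and four finite graphs. Apart from the identification of blocks within bundles, three or more color classes interact only through forbidden patterns, and these obey the quartet rule known from multipartite graphs.

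Our results do not cover the version of Cherlin's problem with colored edges between the classes, and Theorem~\ref{theo:b}(i) fails there, as Henson's antichain argument~\cite{HEN72} shows. Use the cross colors $0,1,2$. For $n\ge3$, let $X_n$ consist of a red and a blue $K_n$, joined by a Hamiltonian cycle in color $1$, with all other cross pairs in color $2$. No $X_n$ embeds into another. The structures omitting any given set of these can be amalgamated using non-edges and the color $0$, which yields $2^{\aleph_0}$ ultrahomogeneous structures. It would be interesting to know whether a description by schemes persists for colored cross edges when all color classes are plain. This would answer the question on edge colors raised in~\cite{BH}.

\end{document}
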